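\documentclass[reqno, a4paper, 12pt]{amsart}

\usepackage[british]{babel}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\IQ}{\mathbb{Q}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\Ox}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\trc}{\mathrm{tr}}
\newcommand{\RHom}{R\mathcal{H}om}
\DeclareMathOperator{\chow}{CH}
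\DeclareMathOperator{\sym}{Sym}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Lag}{Lag}

\begin{document}

\title[On constant cycle surfaces in hyperkähler fourfolds]{On constant cycle surfaces in hyperkähler fourfolds of $K3^{[2]}$-type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A subvariety is called constant cycle if all its points are rationally equivalent in the ambient variety.
Voisin conjectured that, on a hyperkähler variety, every homological relation between constant cycle Lagrangian subvarieties holds in the Chow ring.
We prove this for all hyperkähler fourfolds of $K3^{[2]}$-type and determine the group generated by their constant cycle surfaces.
The proof needs no projective model: it rests on a Fourier--Mukai kernel of rank two and on uniruled divisors.
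\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Constant cycle subvarieties of hyperkähler varieties}

The results of Beauville and Voisin on $K3$ surfaces \cite{BV04} led Beauville to predict that the Chow ring of a hyperkähler variety has a multiplicative grading whose degree zero part embeds into cohomology \cite{Bea07}.
According to the Beauville--Voisin conjecture \cite{Voi08}, the subring generated by divisors and Chern classes should embed.
Voisin later proposed a geometric source of cycles of degree zero \cite{Voi16}.
Let $X$ be a hyperkähler variety of dimension $2n$.
The \emph{orbit} $O_x$ of $x\in X$ is the set of points rationally equivalent to $x$, and a subvariety of an orbit is called \emph{constant cycle}.
Let $C^i(X)\subset\chow^i(X)$ be spanned by the components of codimension $i$ of the locus $\{x\mid\dim O_x\geq i\}$.
The group $C^n(X)$ is the one spanned by the constant cycle subvarieties of dimension $n$, which are Lagrangian.

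\begin{conjecture}[{Voisin, \cite[Conjs.~3.6 and 3.5]{Voi16}}]\label{conj:voisin}
Let $X$ be a hyperkähler variety. The cycle class map is injective
\begin{enumerate}[label=(\alph*)]
\item on each of the groups $C^i(X)$, and more generally
\item on the subring of $\chow^\ast(X)$ that they generate.
\end{enumerate}
\end{conjecture}

Unlike the Beauville--Voisin conjecture, this does not concern a finite list of explicit classes.
It asks for control of all constant cycle Lagrangian subvarieties, whatever their degree and singularities.

Evidence has come from particular families, such as Hilbert schemes of points on $K3$ surfaces and Fano varieties of lines on cubic fourfolds, see \cite{Voi16,Lat18}.
For a double EPW quartic $Y$, Mazzanti proved the Beauville--Voisin conjecture and, following an observation of Laterveer, showed that $C^2(Y)$ lies in the subring generated by divisors, Chern classes and the invariant part $\chow^2(Y)^+$ \cite[Thm.~7.8, Cor.~7.9]{Maz26}.
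Whether $\chow^2(Y)^+$ embeds into cohomology is not known, so Conjecture~\ref{conj:voisin} was left open for these fourfolds.
The related question of whether all constant cycle Lagrangian subvarieties lie in one orbit has a positive answer in the presence of a Lagrangian fibration, see \cite{Lin20} and \cite[Prop.~3.1]{CLZZ24}.

\subsection{Voisin's conjecture for fourfolds of \texorpdfstring{$K3^{[2]}$}{K3[2]}-type}

In this paper we prove Conjecture~\ref{conj:voisin}(a) for an entire deformation type.
For fourfolds, its content is the case $i=2$.
Let $\rho$ be the Picard rank of $X$, let $T\subset H^2(X,\IQ)$ be the transcendental part, and let
$$\Lag(X)=\{\alpha\in H^4(X,\IQ)\mid\alpha\cdot T=0\}$$
be the space of Lagrangian classes.

\begin{theorem}[Theorem~\ref{thm:main}]\label{intro:main}
Let $X$ be any hyperkähler fourfold of $K3^{[2]}$-type.
All constant cycle surfaces in $X$ lie in the same orbit, and the cycle class map
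$$\mathrm{cl}\colon C^2(X)\to H^4(X,\IQ)$$
is injective.
If $X$ contains a constant cycle surface, its image is $\Lag(X)$, which has dimension $\rho(\rho+1)/2$.
\end{theorem}

We also obtain the multiplicative form of the conjecture in the following situation.

\begin{theorem}[Theorem~\ref{thm:ring}]\label{intro:ring}
Let $X$ be a hyperkähler fourfold of $K3^{[2]}$-type with $\rho\geq2$ that contains a constant cycle surface.
Then the cycle class map
$$\mathrm{cl}\colon\langle\chow^1(X),C^2(X)\rangle\to H^\ast(X,\IQ)$$
is injective.
\end{theorem}

For three classical families, the known cases of the Beauville--Voisin conjecture let us include the Chern classes and allow any Picard rank.

\begin{corollary}[Corollary~\ref{cor:families}]
Let $X$ be a double EPW quartic, a smooth double EPW sextic, or the Fano variety of lines on a smooth cubic fourfold.
Then the subring $\langle\chow^1(X),c_j(X),C^2(X)\rangle$ embeds into cohomology.
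In particular, both parts of Conjecture~\ref{conj:voisin} hold for $X$.
\end{corollary}

We do not prove that every $X$ contains a constant cycle surface, and we do not prove Conjecture~\ref{conj:voisin}(b) for every $X$.
Remark~\ref{rmk:left} describes what is missing for the latter.

\subsection{A substitute for the incidence variety}

For Fano varieties of lines and for double EPW sextics and quartics, the basic tool is a quadratic relation satisfied by an incidence correspondence of lines or conics \cite{Voi08,SV16,Zha24,Maz26}.
No such correspondence is known on a general fourfold of $K3^{[2]}$-type.
We use instead Markman's twisted sheaf on $X\times X$ \cite{Mar20}.
For fourfolds it has rank two, and it is the kernel of an autoequivalence by work of Addington and of Markman and Mehrotra \cite{Add16,MM15}.
Twisted kernels have also been used to study motives by Maulik, Shen and Yin \cite{MSY26}, whose results modulo rational equivalence assume a Franchetta property.

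Since the rank is two, the Chern character of the kernel is a polynomial in one class $L\in\chow^2(X\times X)$, plus a correction on the diagonal with leading coefficient $5/6$.
On a cycle that is not detected by $L$, the equivalence and its inverse therefore both act with leading term $5/6$, and the cycle must vanish.
This gives the following.

\begin{theorem}[Theorem~\ref{thm:orbit}]
Let $X$ be a hyperkähler fourfold of $K3^{[2]}$-type.
A numerically trivial cycle on $X$ that is supported on a single orbit is zero in $\chow^\ast(X)$.
\end{theorem}

To compare different orbits, we move constant cycle surfaces along the rational curves found by Charles, Mongardi and Pacienza \cite{CMP24}.
As the polarisation varies, the resulting operators act irreducibly on $\Lag(X)$.

\subsection{Structure}

Section~\ref{sec:kernel} recalls the kernel and extracts from it a relation in the Chow ring of $X\times X$.
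This relation is applied to cycles on an orbit in Section~\ref{sec:orbit}.
Section~\ref{sec:uniruled} constructs the correspondences attached to uniruled divisors and computes their action on Lagrangian classes.
The main theorems are deduced in Section~\ref{sec:voisin}.

\subsection{Conventions}

The base field is $\IC$, hyperkähler varieties are projective, and Chow groups are taken with $\IQ$-coefficients.
A cycle on a product is \emph{decomposable} if it is a sum of exterior products.
From now on, $X$ is a hyperkähler fourfold of $K3^{[2]}$-type with Beauville--Bogomolov form $q$, and $q^\vee\in\sym^2H^2(X,\IQ)$ is the dual form.
We write $N=\chow^1(X)\subset H^2(X,\IQ)$, so that $T=N^\perp$.
Recall that $X$ has no odd cohomology, that $b_2(X)=23$ and $H^4(X,\IQ)=\sym^2H^2(X,\IQ)$, that $c_2(X)=\frac65q^\vee$ in cohomology, and that
\begin{equation}\label{eq:fujiki}
\int_Xu_1u_2u_3u_4=q(u_1,u_2)q(u_3,u_4)+q(u_1,u_3)q(u_2,u_4)+q(u_1,u_4)q(u_2,u_3),
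\end{equation}
see \cite[Sec.~1]{SV16}.
The notation is collected in a glossary before the references.

\section{A Fourier--Mukai kernel of rank two}\label{sec:kernel}

The purpose of this section is to prove Theorem~\ref{thm:relation}.
The later sections use only its statement and the specialisation principle below.

\subsection{Specialisation}\label{subsec:spec}

Let $H$ be a primitive ample class on $X$.
Then $(X,H)$ is a fibre of a smooth projective family, over a smooth connected quasi-projective base, which dominates the corresponding component of the moduli space.
A very general fibre $(X',h)$ has Picard rank one.
We call it a \emph{very general deformation} of $(X,H)$.

Finitely many cycles on powers of $X'$ spread out after a generically finite base change, and can then be specialised to the powers of $X$ along a curve \cite[Sec.~20.3]{Ful98}.
Specialisation commutes with products, and with pull-back and push-forward along projections and diagonals.
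On cohomology it is given by a parallel transport operator sending $h$ to $H$.
The specialised cycle is supported on the limit of the original support, and a limit of pairs of rationally equivalent points is again such a pair.

\subsection{The kernel on a Hilbert square and its deformations}

Let $S$ be a projective $K3$ surface and $X_0=S^{[2]}$.
Let $\mathcal{I}_1,\mathcal{I}_2$ be the two pull-backs of the universal ideal sheaf to $X_0\times S\times X_0$, let $p$ be the projection to $X_0\times X_0$, and put
$$G=Rp_\ast\RHom(\mathcal{I}_1,\mathcal{I}_2),\qquad E_0=\mathcal{H}^1(G).$$

\begin{theorem}[\cite{Mar02,Mar20,Add16}]\label{thm:hilb}
The following statements hold.
\begin{enumerate}[label=(\alph*)]
\item The sheaf $E_0$ is reflexive of rank two and locally free away from the diagonal $\Delta$. The only other non-zero cohomology sheaf of $G$ is $\mathcal{H}^2(G)\cong\Ox_\Delta$.
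\item In cohomology, $c_4([E_0]-[\Ox_\Delta])=[\Delta]$.
\item The sheaf $E_0$ is the Fourier--Mukai kernel of an autoequivalence of $D^b(X_0)$.
\end{enumerate}
\end{theorem}

Parts (a) and (b) are due to Markman.
For (c), Addington proves that the functor $D^b(S)\to D^b(X_0)$ defined by the universal ideal sheaf is spherical.
The kernel of its twist is the cone of the counit $G[2]\to\Ox_\Delta$, which is $E_0[2]$ by (a).

The deformations of $E_0$ are studied in \cite{Mar20,MM15,MMV19} by means of hyperholomorphic sheaves.
We need only the following local form of those results, and we include a proof based on O'Grady's moduli space.

\begin{proposition}\label{prop:deform}
Let $\cX\to\fD$ be the Kuranishi family of $X_0$, with $\fD$ a sufficiently small ball.
There is a coherent sheaf $\cE$ on $\cX\times_\fD\cX$, twisted by a $\mu_2$-cocycle and flat over $\fD$, with the following properties.
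\begin{enumerate}[label=(\alph*)]
\item Away from the diagonal, $\cE$ is locally free of rank two with trivial determinant, and $\IP(\cE)$ is invariant under exchanging the factors.
\item The sheaf $\cE_0$ is the tensor product of $E_0$ with a twisted line bundle.
\item For all $t\in\fD$, we have
$R\pr_{13\ast}\RHom(\pr_{12}^\ast\cE_t,\pr_{32}^\ast\cE_t)\cong\Ox_\Delta[-4]$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $v=(1,0,-1)$, and let $M$ be the moduli space of semistable sheaves on $S$ with Mukai vector $2v$, for a generic polarisation.
We recall its geometry from \cite{OG99,LS06}.
Its singular locus is $\sym^2X_0$, which in turn is singular along a copy of $X_0$.
At a point $I_x\oplus I_y$ with $x\neq y$, the transversal singularity is the quadratic cone
$$\{(e,f)\in\Ext^1(I_x,I_y)\oplus\Ext^1(I_y,I_x)\mid\langle e,f\rangle=0\}/\!\!/\IC^\ast.$$
The exceptional divisor of the blow-up of $\sym^2X_0$ in $M$ is thus a $\IP^1$-bundle over $\sym^2X_0\setminus X_0$, and its pull-back to $(X_0\times X_0)\setminus\Delta$ is $\IP(E_0)$.

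By \cite{BL21}, the universal locally trivial deformation $\mathcal{M}\to\fD$ of $M$ has a smooth base, and its period map is a local isomorphism.
The two singular strata deform with $M$, giving families $\cX\subset\mathcal{S}\subset\mathcal{M}$.
Both $H^2(M,\IQ)$ and $H^2(X_0,\IQ)$ are identified with $v^\perp\otimes\IQ$ by the Mukai morphism \cite{PR13}, and restriction from the first to the second is multiplication by $2$.
By the local Torelli theorem, $\cX\to\fD$ is the Kuranishi family of $X_0$.

The double cover $X_0\times X_0\to\sym^2X_0$ extends, by local triviality, to a double cover $\cY\to\mathcal{S}$ branched along $\cX$, with $\cY$ smooth over $\fD$.
Small deformations of $X_0\times X_0$ are products, and $\cX\subset\cY$ projects isomorphically onto both factors.
Hence $\cY=\cX\times_\fD\cX$, with $\cX$ as the diagonal.
The covering involution exchanges the factors, because it does so on the central fibre and the fibres have no vector fields.

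Blowing up $\mathcal{S}$ in $\mathcal{M}$ gives a $\IP^1$-bundle $\mathcal{P}$ on $\cY\setminus\cX$, which is invariant under this involution.
The local trivialisations of $\mathcal{M}$ show that $\cY$ is covered by open sets $U_i$ on which $\mathcal{P}$ is the projectivisation of a pull-back $\cE_i$ of $E_0$ along a local product structure.
We may assume that each $\det\cE_i$ is trivialised and that the non-empty $U_i\cap U_j$ are contractible.
The sets $(U_i\cap U_j)\setminus\cX$ are then simply connected, so the gluing maps of $\mathcal{P}$ lift to isomorphisms $\cE_i\cong\cE_j$ of determinant one, unique up to sign.
These extend across $\cX$ by reflexivity.
We obtain a flat twisted sheaf $\cE$ satisfying (a) and (b).

By the Künneth formula, we may take the cocycle to be a product of cocycles from the two factors.
The twist along the middle factor then cancels in
$$Q=R\pr_{13\ast}\RHom(\pr_{12}^\ast\cE,\pr_{32}^\ast\cE),$$
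so $Q$ is a twisted perfect complex on $\cY$ whose twist is canonically trivial along the diagonal.
Its formation commutes with derived restriction to the fibres.
Restriction to the diagonal, followed by the trace and the projection to top cohomology, defines a morphism
$$Q\to\Delta_\ast R^4\pr_{1\ast}\Ox_\cY[-4]\cong\Ox_\Delta[-4].$$
It is surjective on $\mathcal{H}^4$, because $\cE$ has non-zero rank.
On the central fibre, the twisted line bundle in (b) is an exterior product, so $Q[4]$ restricts to a line bundle on $\Delta$ by Theorem~\ref{thm:hilb}(c).
The morphism is therefore an isomorphism on the central fibre.
By Nakayama's lemma and properness, it is an isomorphism once $\fD$ is shrunk.
\end{proof}

\subsection{A relation in the Chow ring}

For $L\in\chow^2(X\times X)$, write
$$F(L)=\sum_{k=0}^4\frac{2L^k}{(2k)!}=2+L+\frac{L^2}{12}+\cdots.$$

\begin{theorem}\label{thm:relation}
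Let $X$ be a hyperkähler fourfold of $K3^{[2]}$-type.
There are a symmetric class $L\in\chow^2(X\times X)$ and classes $\theta,\theta'\in\chow^\ast(X)$, both with component $5/6$ in $\chow^0(X)$, such that
\begin{equation}\label{eq:relation}
\bigl(F(L)+\Delta_\ast\theta\bigr)\circ\Delta_\ast(\td_X)\circ\bigl(F(L)+\Delta_\ast\theta'\bigr)=\Delta_\ast(\td_X^{-1})
\quad\text{in }\chow^\ast(X\times X).
\end{equation}
The Künneth component of $[L]$ in $H^2\otimes H^2$ is a non-zero multiple of $q^\vee$.
\end{theorem}

\begin{proof}
Hilbert squares of projective $K3$ surfaces are dense in every component of the moduli space of polarised fourfolds of $K3^{[2]}$-type \cite{MM17}.
Thus a very general deformation of $X$, with any chosen polarisation, occurs as a fibre in Proposition~\ref{prop:deform}.
By specialisation, we may assume that $X=\cX_t$ is such a projective fibre.

The complex $\cE_t\otimes^{\mathbf{L}}\cE_t$ is untwisted, and it is algebraic by GAGA.
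Let $\kappa\in\chow^\ast(X\times X)$ be the square root of its Chern character with constant term $2$, and let $\kappa^\vee$ be obtained from $\kappa$ by changing the sign of the odd components.
These are the Chern characters of the twisted sheaf $\cE_t$ and of its derived dual.
Proposition~\ref{prop:deform}(c) and the Grothendieck--Riemann--Roch theorem give
\begin{equation}\label{eq:grr}
\pr_{13\ast}\bigl(\pr_{12}^\ast\kappa^\vee\cdot\pr_2^\ast\td_X\cdot\pr_{32}^\ast\kappa\bigr)=\Delta_\ast(\td_X^{-1}).
\end{equation}
To reduce this to the untwisted theorem, replace the first and third factors by a Severi--Brauer variety over $X$ on which the Brauer class vanishes, and tensor with a twisted line bundle on each.
This pull-back is injective on Chow groups.

Let $L$ be the component of $\kappa$ of codimension two.
Away from $\Delta$, the Chern roots of $\cE_t$ are of the form $\pm\xi$, so that $L=\xi^2$ and $\kappa=e^\xi+e^{-\xi}=F(L)$ there.
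The localisation sequence yields
$$\kappa=F(L)+\Delta_\ast\theta,\qquad\kappa^\vee=F(L)+\Delta_\ast\theta',$$
where $\theta$ and $\theta'$ have the same component $\theta_0\in\chow^0(X)=\IQ$.
As $\Delta$ has codimension four, $L$ depends only on the bundle $\IP(\cE_t)$ over its complement.
Hence $L$ and $\kappa$ are symmetric, and \eqref{eq:grr} becomes \eqref{eq:relation}.

The number $\theta_0$ is determined by the cohomology class of $\kappa$, which is constant in the family.
On the central fibre, $\kappa=\ch(E_0)e^{-c_1(E_0)/2}$.
The class $[E_0]-[\Ox_\Delta]$ has rank two, $c_3=0$ and $c_4=[\Delta]$.
For a class of rank two with $c_3=0$, neither $c_3$ nor $c_4$ is changed by twisting with a rational divisor class.
After twisting to make $c_1=0$, its fourth Chern character is therefore
$$\frac{c_2^2}{12}-\frac{c_4}{6}=\frac{[L]^2}{12}-\frac{[\Delta]}{6}.$$
Adding $\ch_4(\Ox_\Delta)=[\Delta]$ gives $\theta_0=5/6$.

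Finally, $[L]$ remains a Hodge class over all of $\fD$.
Its component in $H^2\otimes H^2$, viewed as an endomorphism of $H^2$, preserves every line in an open subset of the period quadric, so it is a multiple of $q^\vee$.
If this multiple were zero, all powers of $[L]$ would act as zero on $H^{4,0}(X)$.
Letting \eqref{eq:relation} act on this space would then give $(5/6)^2=1$.
\end{proof}

\begin{remark}
The constant $5/6$ agrees with the quadratic relation of Shen and Vial \cite[Sec.~1]{SV16}.
That relation says that the square of $q^\vee\in H^4(X\times X,\IQ)$ acts as $2$ on the trace-free part of $\sym^2H^2(X,\IQ)$, and indeed $\frac{2}{12}+\frac56=1$.
We do not need to know that their relation lifts to the Chow ring.
\end{remark}

\section{Cycles supported on an orbit}\label{sec:orbit}

In this section we turn \eqref{eq:relation} into a vanishing criterion and check that it applies to cycles on an orbit.
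We fix $L$ as in Theorem~\ref{thm:relation}.
Its powers $L^k$ are always intersection powers.

\begin{proposition}\label{prop:criterion}
Let $J\subset\chow^\ast(X)$ be a graded ideal such that $(L^k)_\ast J=0$ for all $k\geq0$.
Then $J=0$.
\end{proposition}

\begin{proof}
Let $z\in J$ be homogeneous.
Since $J$ is an ideal killed by $F(L)_\ast$, letting \eqref{eq:relation} act on $z$ gives
$$\theta\cdot\td_X\cdot\theta'\cdot z=\td_X^{-1}\cdot z.$$
The component of lowest codimension of this equation is $\frac{25}{36}z=z$.
\end{proof}

A first consequence is an analogue of the theorem of Marian and Zhao on moduli spaces of sheaves \cite{MZ20}.

\begin{corollary}
Two points $x,y\in X$ have the same class in $\chow_0(X)$ if and only if $L_\ast[x]=L_\ast[y]$ in $\chow^2(X)$.
\end{corollary}

\begin{proof}
We have $(L^k)_\ast[x]=(L_\ast[x])^k$, so Proposition~\ref{prop:criterion} applies to $J=\IQ\cdot([x]-[y])$ whenever $L_\ast[x]=L_\ast[y]$.
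\end{proof}

We next record a form of the Bloch--Srinivas argument.
Fix a point $o\in X$, a basis $D_1,\dots,D_\rho$ of $N$, and classes $C_1,\dots,C_\rho\in\chow^3(X)$ with $\deg(C_i\cdot D_j)=\delta_{ij}$.
For a smooth projective variety $W$ and $M\in\chow^2(W\times X)$, define
$$M^{\trc}=M-\sum_{i=1}^\rho\pr_{1\ast}(M\cdot\pr_2^\ast C_i)\times D_i-M|_{W\times\{o\}}\times X.$$
This operation is linear and commutes with pull-back in $W$, and $M-M^{\trc}$ is decomposable.

\begin{lemma}\label{lemma:BS}
If $M|_{\{w\}\times X}=0$ in $\chow^2(X)$ for general $w\in W$, then $M^{\trc}=0$.
\end{lemma}

\begin{proof}
By \cite{BS83}, the class $M$ is supported on $W'\times X$ for a divisor $W'\subset W$.
It is thus the push-forward of a divisor class on $\widetilde W'\times X$, where $\widetilde W'$ is a resolution of $W'$.
Such a divisor class is decomposable, as $H^1(X,\Ox_X)=0$.
Hence $M=\alpha\times X+\sum_iA_i\times D_i$ with $\alpha\in\chow^2(W)$ and $A_i\in\chow^1(W)$, and the operation $(-)^{\trc}$ kills each of these terms.
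\end{proof}

Let $I_o\subset\chow^\ast(X)$ be spanned by the subvarieties of $X$ contained in the orbit $O_o$.
Intersection products can be computed with supports, so $I_o$ is a graded ideal.

\begin{theorem}\label{thm:orbit}
Let $X$ be a hyperkähler fourfold of $K3^{[2]}$-type and $o\in X$.
Every numerically trivial element of $I_o$ is zero.
In particular, the cycle class map is injective on $I_o$.
\end{theorem}

\begin{proof}
Put $M=L-X\times L_\ast[o]$ and $L'=L-M^{\trc}$, so that $L'$ is decomposable.
Let $Z\subset O_o$ be an irreducible subvariety and $f\colon\widetilde Z\to X$ a resolution of it.
The restriction of $(f\times\id)^\ast M$ to $\{w\}\times X$ is $L_\ast[f(w)]-L_\ast[o]=0$ for every $w\in\widetilde Z$.
Lemma~\ref{lemma:BS} gives $(f\times\id)^\ast M^{\trc}=0$, and so $\pr_1^\ast[Z]\cdot M^{\trc}=0$ by the projection formula.
It follows that
$$\pr_1^\ast z\cdot L^k=\pr_1^\ast z\cdot(L')^k\qquad\text{for all }z\in I_o\text{ and }k\geq0.$$
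The decomposable correspondences $(L')^k$ act as zero on numerically trivial cycles.
We conclude by applying Proposition~\ref{prop:criterion} to the ideal of numerically trivial elements of $I_o$.
\end{proof}

\section{Uniruled divisors and Lagrangian classes}\label{sec:uniruled}

Our goal here is to show that one constant cycle surface gives rise to enough others, in the same orbit, to span $\Lag(X)$.

\subsection{The correspondence attached to a uniruled divisor}

By \cite[Thm.~1.1]{CMP24}, every member of all but finitely many components of the moduli spaces of polarised fourfolds of $K3^{[2]}$-type contains a uniruled divisor.
Let $\cH\subset N$ be the set of primitive ample classes whose square exceeds the degrees of these exceptional components.
If $\rho\geq2$, the lines spanned by the elements of $\cH$ are Zariski dense in $\IP(N_\IC)$.

\begin{proposition}\label{prop:gamma}
Let $H\in\cH$.
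There are a symmetric class $\Gamma\in\chow^4(X\times X)$ and rational numbers $a,c>0$ with the following properties.
\begin{enumerate}[label=(\alph*)]
\item $\Gamma_\ast I_o\subset I_o$ for every $o\in X$.
\item $\Gamma_\ast$ is zero on $\chow^2(X)_{\mathrm{hom}}$.
\item For all $u,v\in H^\perp\subset H^2(X,\IQ)$, we have
$$\Gamma_\ast(uv)=0,\qquad\Gamma_\ast(Hu)=aHu,\qquad\int_XH^2\cdot\Gamma_\ast(H^2)=c.$$
\item $\Gamma_\ast(H\cdot D)=aH\cdot D$ in $\chow^2(X)$ for all $D\in N\cap H^\perp$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $(X',h)$ be a very general deformation of $(X,H)$.
As $X'$ contains a uniruled divisor, there are a smooth projective surface $B$, a smooth projective threefold $P$, and morphisms
$$B\xleftarrow{\ \pi\ }P\xrightarrow{\ j\ }X'$$
such that $P$ is birational to $B\times\IP^1$ over $B$ and $j$ is generically finite onto its image.
Let $d>0$ be the degree of $j^\ast h$ on a general fibre of $\pi$, write $j_\ast[P]=mh$, and set $a=dm>0$.
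We define
$$\Gamma'=(j\times j)_\ast(\pi\times\pi)^\ast\Delta_B,\qquad\text{so that}\qquad\Gamma'_\ast=j_\ast\pi^\ast\pi_\ast j^\ast,$$
and we let $\Gamma$ be a specialisation of $\Gamma'$ to $X\times X$.

The class $\Gamma'$ is supported on the image of $P\times_BP$, and $\pi_\ast$ is an isomorphism on $\chow_0$.
Hence $\Gamma'$ is represented by a cycle whose support consists of pairs of rationally equivalent points and does not dominate the second factor.
Both properties pass to $\Gamma$, and the first one implies (a).

For (b), consider a component of this cycle on $X\times X$, and let $W$ be a resolution of its image in the second factor.
The action of the component on $\chow^2(X)$ factors through a map $\chow^2(X)\to\chow_2(W)$ induced by a correspondence, and $\dim W\leq3$.
Since $H^3(X,\IQ)=0$, the image of a homologically trivial class is homologically and Abel--Jacobi trivial.
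It has codimension at most one on $W$, so it vanishes.

To prove (c) and (d), let $L$ be a class on $X'\times X'$ as in Theorem~\ref{thm:relation}, and put
$$L_B=\frac1d(\pi\times\id)_\ast(j\times\id)^\ast(\pr_1^\ast h\cdot L)\in\chow^2(B\times X').$$
All points on a general fibre of $\pi$ are rationally equivalent.
Thus $(j\times\id)^\ast L$ and $(\pi\times\id)^\ast L_B$ have the same restriction to $\{w\}\times X'$ for general $w\in P$, and Lemma~\ref{lemma:BS} gives
\begin{equation}\label{eq:descent}
(j\times\id)^\ast L^{\trc}=(\pi\times\id)^\ast L_B^{\trc}.
\end{equation}
The component of $[L^{\trc}]$ in $H^2\otimes H^2$ is a non-zero multiple of the dual of $q|_{h^\perp}$.
Hence \eqref{eq:descent} implies $j^\ast(h^\perp)\subset\pi^\ast H^2(B,\IQ)$, and the first two equalities of (c) follow from the projection formula.
In the same way, \eqref{eq:descent} implies
\begin{equation}\label{eq:eigen}
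(\Gamma'\times\Delta)_\ast(\pr_1^\ast h\cdot L^{\trc})=a\pr_1^\ast h\cdot L^{\trc}\quad\text{in }\chow^3(X'\times X').
\end{equation}
Let $M\in\chow^2(X\times X)$ be the specialisation of $L^{\trc}$, taken together with that of $\Gamma'$.
For $D\in N\cap H^\perp$, formula \eqref{eq:fujiki} shows that $\pr_{1\ast}(M\cdot\pr_2^\ast(H^2D))$ is a fixed non-zero multiple of $D$.
We now specialise \eqref{eq:eigen}, intersect with $\pr_2^\ast(H^2D)$ and push forward to the first factor.
The result is (d).

It remains to see that $c>0$.
We have $c=b^2$, where $b=\pi_\ast j^\ast h^2\in\chow^1(B)$.
Embed $X'$ by a multiple of $h$ and choose a general point $w\in P$.
Let $R_1,R_2\subset P$ be the preimages of two general linear sections of codimension two through $j(w)$.
These are curves through $w$, no component of which through $w$ is contracted by $\pi$, and $R_2$ meets the surface $\pi^{-1}(\pi(R_1))$ in finitely many points.
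The effective divisors $\pi_\ast R_1$ and $\pi_\ast R_2$ therefore meet at $\pi(w)$ and have no common component.
Both are positive multiples of $b$, so $b^2>0$.
\end{proof}

\subsection{The action on Lagrangian classes}\label{subsec:lag}

To $\alpha\in H^4(X,\IQ)$ we attach the self-adjoint endomorphism $\varphi_\alpha$ of $H^2(X,\IQ)$ defined by $q(\varphi_\alpha u,v)=\int_X\alpha uv$.
If $\alpha\in\sym^2H^2(X,\IQ)$ is itself viewed as a self-adjoint endomorphism $A$ by means of $q$, then \eqref{eq:fujiki} reads
\begin{equation}\label{eq:phi}
\varphi_\alpha=2A+\Tr(A)\,\id.
\end{equation}
In particular $\Tr(\varphi_\alpha)=25\Tr(A)$, the map $\alpha\mapsto\varphi_\alpha$ is a bijection onto the self-adjoint endomorphisms, and
\begin{equation}\label{eq:pairing}
\int_X\alpha\beta=\Tr(A\varphi_\beta)=\frac12\Tr(\varphi_\alpha\varphi_\beta)-\frac1{50}\Tr(\varphi_\alpha)\Tr(\varphi_\beta).
\end{equation}

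\begin{lemma}\label{lemma:lag}
The map $\alpha\mapsto\varphi_\alpha$ identifies $\Lag(X)$ with the space $\sS$ of self-adjoint endomorphisms of $N$. Moreover,
\begin{enumerate}[label=(\alph*)]
\item the intersection form is non-degenerate on $\Lag(X)$;
\item $\Lag(X)\cap\sym^2N$ is the trace-free part $\sym^2_0N$ of $\sym^2N$;
\item the class of every constant cycle surface lies in $\Lag(X)$.
\end{enumerate}
\end{lemma}

\begin{proof}
A class $\alpha$ lies in $\Lag(X)$ exactly when $\varphi_\alpha(T)=0$, which proves the first assertion and, by \eqref{eq:phi}, part (b).
The form \eqref{eq:pairing} is non-degenerate on the trace-free part of $\sS$.
The orthogonal complement of this part is spanned by $\id_N$, whose square is $\rho(25-\rho)/50\neq0$.
This proves (a).
A constant cycle surface $Z$ is Lagrangian by Mumford's theorem, see \cite[Cor.~1.2]{Voi16}.
The kernel of $H^2(X,\IQ)\to H^2(\widetilde Z,\IQ)$ is thus a Hodge substructure whose complexification contains $H^{2,0}(X)$, so it contains $T$.
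This proves (c).
\end{proof}

For $H\in N_\IC$, let $H\otimes H\in\sS_\IC$ be the endomorphism $u\mapsto q(H,u)H$.
If $q(H)\neq0$, let $p_H=(H\otimes H)/q(H)$ be the orthogonal projector onto $H$, and set
$$\lambda_H(\varphi)=\Tr(\varphi p_H)-\tfrac1{25}\Tr(\varphi).$$

\begin{lemma}\label{lemma:formula}
Let $H\in\cH$, and let $\Gamma$, $a$, $c$ be as in Proposition~\ref{prop:gamma}.
Then $a^{-1}\Gamma_\ast$ preserves $\Lag(X)$ and acts on $\sS$ as
$$\Pi_H(\varphi)=p_H\varphi+\varphi p_H-2\Tr(\varphi p_H)\,p_H+s_H\lambda_H(\varphi)\,p_H,\qquad s_H=\frac{c}{2a\,q(H)^2}\neq0.$$
\end{lemma}

\begin{proof}
Let $\alpha\in H^4(X,\IQ)$, and write $\psi=\varphi_{\Gamma_\ast\alpha}$ and $\gamma=\Gamma_\ast(H^2)$.
As $\Gamma$ is symmetric, Proposition~\ref{prop:gamma}(c) gives, for $u,v\in H^\perp$,
$$q(\psi u,v)=0,\qquad q(\psi H,u)=a\,q(\varphi_\alpha H,u),\qquad q(\psi H,H)=\int_X\alpha\gamma.$$
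Taking $\alpha=H^2$ shows that $\varphi_\gamma=\frac{c}{q(H)}p_H$.
By \eqref{eq:pairing}, we then have $\int_X\alpha\gamma=\frac{c}{2q(H)}\lambda_H(\varphi_\alpha)$ for every $\alpha$.
For $\alpha\in\Lag(X)$, the three displayed equations now say that $\psi=a\,\Pi_H(\varphi_\alpha)$.
\end{proof}

The values of the numbers $s_H$ will not be needed.

\begin{lemma}\label{lemma:irreducible}
Suppose that $\rho\geq2$.
A non-zero subspace $V\subset\sS$ that is stable under $\Pi_H$ for all $H\in\cH$ is equal to $\sS$.
\end{lemma}

\begin{proof}
Suppose that $V\neq\sS$, and choose $0\neq\varphi\in V$.
The elements $H\otimes H$ span $\sS_\IC$, so $p_H\notin V_\IC$ for $[H]$ in a dense open subset of $\IP(N_\IC)$.
Likewise $\lambda_H(\varphi)\neq0$ on a dense open subset.
Indeed, we would otherwise have $\varphi=\frac1{25}\Tr(\varphi)\,\id_N$, which forces $\varphi=0$ because $\rho\neq25$.
Let $\cH'\subset\cH$ consist of the classes satisfying both conditions.
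It is still Zariski dense in $\IP(N_\IC)$.

The element $p_H\varphi+\varphi p_H-2\Tr(\varphi p_H)p_H$ is fixed by $\Pi_H$, while $\Pi_H(p_H)=\frac{24}{25}s_Hp_H$.
Hence
$$\Pi_H^2(\varphi)-\Pi_H(\varphi)=s_H\bigl(\tfrac{24}{25}s_H-1\bigr)\lambda_H(\varphi)\,p_H.$$
This lies in $V$, so $s_H=\frac{25}{24}$ for all $H\in\cH'$.
For these $H$, the operator $q(H)^2\Pi_H$ equals
\begin{align*}
\Theta_H(\psi)={}&q(H)\Bigl((H\otimes H)\psi+\psi(H\otimes H)-\tfrac1{24}\Tr(\psi)\,H\otimes H\Bigr)\\
&-\tfrac{23}{24}\,q(\psi H,H)\,H\otimes H.
\end{align*}
The operator $\Theta_H$ is a homogeneous polynomial in $H$.
By density, $V_\IC$ is stable under $\Theta_H$ for every $H\in N_\IC$.

Since $\Theta_H(\id_N)=\frac{25-\rho}{24}q(H)\,H\otimes H$, the space $V$ does not contain $\id_N$.
Thus $\varphi$ is not a scalar, and there is an isotropic $\ell\in N_\IC$ with $q(\varphi\ell,\ell)\neq0$.
Applying $\Theta_\ell$ to $\varphi$ gives $\ell\otimes\ell\in V_\IC$.
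Applying $\Theta_{\ell'}$ to this element gives $\ell'\otimes\ell'\in V_\IC$ for every isotropic $\ell'$ with $q(\ell,\ell')\neq0$.
Together with $\ell$, such $\ell'$ are dense in the isotropic quadric, also when $\rho=2$.
Hence $V_\IC$ contains all trace-free elements of $\sS_\IC$.
Finally, $\Theta_H(\ell\otimes\ell)$ has trace $\frac{25}{24}q(H)q(H,\ell)^2$, which is non-zero for general $H$.
So $V=\sS$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:span}
If the orbit $O_o$ contains a surface, then the cohomology classes of the surfaces in $O_o$ span $\Lag(X)$.
\end{proposition}

\begin{proof}
These classes span a non-zero subspace of $\Lag(X)$ by Lemma~\ref{lemma:lag}(c).
If $\rho=1$, then $\Lag(X)$ is one-dimensional and we are done.
If $\rho\geq2$, the subspace is stable under all $\Pi_H$ by Proposition~\ref{prop:gamma}(a) and Lemma~\ref{lemma:formula}, and Lemma~\ref{lemma:irreducible} applies.
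\end{proof}

\section{Voisin's conjecture for fourfolds of \texorpdfstring{$K3^{[2]}$}{K3[2]}-type}\label{sec:voisin}

We now combine the two preceding sections, first for the group $C^2(X)$ and then for the ring that it generates together with the divisors.

\subsection{The group of constant cycle surfaces}

\begin{theorem}\label{thm:main}
Let $X$ be a hyperkähler fourfold of $K3^{[2]}$-type.
All constant cycle surfaces in $X$ lie in the same orbit, and the cycle class map is injective on $C^2(X)$.
If $X$ contains a constant cycle surface, it induces an isomorphism
$$C^2(X)\xrightarrow{\ \cong\ }\Lag(X)$$
of vector spaces of dimension $\rho(\rho+1)/2$.
\end{theorem}

\begin{proof}
We may assume that some orbit $O_o$ contains a surface.
Let $Z$ be any constant cycle surface.
Its class is a non-zero element of $\Lag(X)$.
By Lemma~\ref{lemma:lag}(a) and Proposition~\ref{prop:span}, there is a surface $Z'\subset O_o$ with $\deg(Z\cdot Z')\neq0$.
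Then $Z$ meets $Z'$, so $Z\subset O_o$.
It follows that $C^2(X)=I_o\cap\chow^2(X)$.
The cycle class map is injective on this group by Theorem~\ref{thm:orbit}, and its image is $\Lag(X)\cong\sS$ by Proposition~\ref{prop:span}.
\end{proof}

\subsection{Products with divisors}

\begin{proposition}\label{prop:tracefree}
Suppose that $X$ contains a constant cycle surface.
Then the image of $\sym^2_0N$ in $\chow^2(X)$ is contained in $C^2(X)$.
\end{proposition}

\begin{proof}
We may assume that $\rho\geq2$.
The products $H\cdot D$ with $q(H)\neq0$ and $q(H,D)=0$ span $\sym^2_0N$, and by Zariski density those with $H\in\cH$ already do.
Consider such a product.
Its cohomology class lies in $\Lag(X)$ by Lemma~\ref{lemma:lag}(b), so it is homologous to some $z\in C^2(X)$ by Theorem~\ref{thm:main}.
Parts (d), (b) and (a) of Proposition~\ref{prop:gamma}, in this order, give
$$aH\cdot D=\Gamma_\ast(H\cdot D)=\Gamma_\ast z\in C^2(X).\qedhere$$
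\end{proof}

\begin{theorem}\label{thm:ring}
Let $X$ be a hyperkähler fourfold of $K3^{[2]}$-type with $\rho\geq2$ that contains a constant cycle surface.
Then the cycle class map is injective on the subring $R^\ast=\langle\chow^1(X),C^2(X)\rangle$.
\end{theorem}

\begin{proof}
Injectivity is clear in codimension at most one.
An element of $R^2$ has the form $A+z$, with $A$ in the image of $\sym^2N$ and $z\in C^2(X)$.
If it is homologically trivial, then $[A]\in\Lag(X)$, so $A$ comes from $\sym^2_0N$ by Lemma~\ref{lemma:lag}(b).
Hence $A+z\in C^2(X)$ by Proposition~\ref{prop:tracefree}, and $A+z=0$ by Theorem~\ref{thm:main}.

Next, we have $\sym^3N=N\cdot\sym^2_0N$.
Indeed, a cubic form on $N_\IC$ that annihilates the right-hand side annihilates $D\cdot\ell^2$ for all $D$ and all isotropic $\ell$.
It therefore vanishes to order two along the reduced quadric $\{q=0\}$, so it is divisible by $q^2$, and hence zero.
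Let $O_o$ be the orbit containing the constant cycle surfaces.
By Proposition~\ref{prop:tracefree}, the groups $R^3$ and $R^4$ lie in the ideal generated by $C^2(X)$, and thus in $I_o$.
Theorem~\ref{thm:orbit} finishes the proof.
\end{proof}

\begin{corollary}\label{cor:families}
Let $X$ be a double EPW quartic, a smooth double EPW sextic, or the Fano variety of lines on a smooth cubic fourfold.
Then the class in $\chow^2(X)$ of every constant cycle surface is a linear combination of $c_2(X)$ and products of two divisors, and the cycle class map is injective on $\langle\chow^1(X),c_j(X),C^2(X)\rangle$.
\end{corollary}

\begin{proof}
In each case $C^2(X)$ contains a class $z_0=c_2(X)+A$, with $A$ a quadratic polynomial in divisors.
By specialisation, it suffices to know this for a general member of the family.
For double EPW quartics, one takes a multiple of the fixed surface of the involution \cite[Thm.~5.3, Lem.~7.4]{Maz26}.
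The same choice works for double EPW sextics, by \cite[Thm.~1.1]{Zha24} and \cite[Lem.~4.1]{Fer12}.
For Fano varieties of lines, one takes a multiple of the rational surface of lines in a hyperplane section with five nodes \cite[Sec.~3]{Voi08}.

The cohomology class of $c_2(X)$ is a tensor of rank $23$, so $[z_0]\notin\sym^2N$.
Since $\sym^2_0N$ has codimension one in $\Lag(X)$, Theorem~\ref{thm:main} and Proposition~\ref{prop:tracefree} show that $C^2(X)$ is spanned by $z_0$ and the image of $\sym^2_0N$.
This is the first assertion.
The second now follows from the Beauville--Voisin conjecture, which is proved for these three families in \cite{Maz26}, \cite{Lat23} and \cite{Voi08}, respectively.
\end{proof}

\begin{remark}\label{rmk:left}
Outside these families, two cases of Conjecture~\ref{conj:voisin}(b) for fourfolds of $K3^{[2]}$-type are not covered by our arguments.
If $X$ contains no constant cycle surface, the conjecture concerns only divisors and is contained in Beauville's original one \cite{Bea07}.
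If $N=\IQ h$ and $X$ contains a constant cycle surface $Z$, then Theorems~\ref{thm:orbit} and~\ref{thm:main} reduce it to the single statement that $h^3$ is a multiple of $h\cdot Z$ in $\chow^3(X)$.
\end{remark}

\section*{Glossary of Notation}

\begin{tabbing}
\hspace{2.8cm} \= \hspace{11.4cm} \= \kill
$O_x$ \> the rational equivalence orbit of a point $x$ \> 1.1\\
$C^2(X)$ \> the group spanned by constant cycle surfaces \> 1.1\\
$\Lag(X)$ \> the space of Lagrangian classes \> 1.2\\
$N$, $T$ \> the algebraic and transcendental parts of $H^2(X,\IQ)$ \> 1.5\\
$E_0$, $\cE$ \> the kernel of rank two and its deformation \> \ref{sec:kernel}\\
$L$ \> the second Chern character of the twisted kernel \> \ref{sec:kernel}\\
$M^{\trc}$ \> the class $M$ with its decomposable part removed \> \ref{sec:orbit}\\
$I_o$ \> the ideal of cycles supported on $O_o$ \> \ref{sec:orbit}\\
$\cH$ \> the primitive ample classes of large degree \> \ref{sec:uniruled}\\
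$\Gamma$ \> the correspondence attached to a uniruled divisor \> \ref{sec:uniruled}\\
$\sS$ \> the self-adjoint endomorphisms of $N$ \> \ref{subsec:lag}\\
$\Pi_H$ \> the normalised action of $\Gamma$ on $\sS$ \> \ref{subsec:lag}
\end{tabbing}

\end{document}
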